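\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\ext#1#2#3{\mathcal{Q}(#1,#2,#3)}
\def\coc#1#2{\mathrm{C}(#1,#2)}
\def\zmap#1#2{\mathrm{Map}_0(#1,#2)}
\def\Hom#1#2{\mathrm{Hom}(#1,#2)}
\def\cob#1#2{\mathrm{B}(#1,#2)}
\def\coh#1#2{\mathrm{H}(#1,#2)}
\def\inv#1{\mathrm{Inv}(#1)}
\def\aut#1{\mathrm{Aut}(#1)}
\def\fix#1{\mathrm{Fix}(#1)}
\def\nilp#1{\mathcal{N}(#1)}
\def\Z{\mathbb Z}
\def\two{\mathbf 2}
\def\three{\mathbf 3}
\def\four{\mathbf 4}

\title{Enumeration of nilpotent loops of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Counting nilpotent loops by cohomology has so far required a list of the factor
loops and a separate treatment of extensions with large center. We remove both
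requirements and obtain a formula, valid for every $n$, for the number of
nilpotent loops of order $n$ up to isomorphism. We derive closed forms when $n$
is squarefree, the square of a prime, or four times a prime, and we find the
asymptotic growth over all composite $n$. We also complete the enumeration for
$n<32$, which includes the open case $n=24$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sc:Introduction}

By a \emph{loop} we mean a finite set $Q$ with a multiplication that has a
neutral element $1$ and whose table is a latin square. The elements that commute
and associate with all elements of $Q$ form the \emph{center} $Z(Q)$, an abelian
group whose subgroups are normal in $Q$. A loop is \emph{(centrally) nilpotent}
if repeated factoring by the center leads to the trivial loop. Let $\nilp{n}$ be
the number of isomorphism types of nilpotent loops of order $n$.

Daly and Vojt\v{e}chovsk\'y \cite{DV} found $\nilp{n}$ for $n<24$ and for
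$n=2q$, $q$ a prime. Their counting theorem \cite[Theorem 4.5]{DV} treats one
factor loop at a time. It assumes that all cocycles are \emph{separable}, that
is, that two cocycles yield isomorphic loops only if they are related by
automorphisms and coboundaries. Iftikhar and Nagy \cite{IN} recently counted the
nilpotent loops of order $24$ with at least three central elements, leaving
$\nilp{24}$ open.

Our aim is to determine $\nilp{n}$ for every $n$, both exactly and
asymptotically. Throughout, $\mu$ and $\varphi$ are the functions of M\"obius
and Euler, and
\begin{displaymath}
    e(m)=(m-1)(m-2).
\end{displaymath}
The sections contain the following results.

\S\ref{Sc:Lifts}. Instead of loops we count pairs $(Q,g)$ with $g\in\aut{Q}$,
each with weight $1/|\aut{Q}|$. Pairs with a marked invariant central subgroup
$A$ are described by linear equations over $F=Q/A$.

\S\ref{Sc:Main}. M\"obius inversion over the invariant central subgroups removes
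the mark. This gives a counting theorem with no separability hypothesis, cf.
Theorem \ref{Th:Main}.

\S\ref{Sc:Inv}. The number of cohomology classes fixed by
$(\alpha,\beta)\in\aut{F}\times\aut{A}$ is found for every loop $F$ and every
semisimple $\beta$, cf. Theorem \ref{Th:Inv}.

\S\ref{Sc:All}. Iterating Theorem \ref{Th:Main} eliminates the factor loops. The
result is a formula for $\nilp{n}$, for every $n$, that involves only abelian
groups and permutations, cf. Theorem \ref{Th:All}. It can be evaluated in time
$2^nn^{O(1)}$. By comparison, when $n$ is a power of $2$, the list of factor
loops of order $n/2$ has $2^{(1/12+o(1))n^2}$ entries.

\S\ref{Sc:Closed}. We give closed formulas for squarefree $n$, for $n=p^2$ and
for $n=4q$.

\S\ref{Sc:Asymptotic}. We find $\nilp{n}$ for all composite $n$ with relative
error $O(\exp(-\sqrt n/4))$, cf. Theorem \ref{Th:Asymptotic}. In particular, if
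$n=p_1\cdots p_k$ with primes $p_1\ge\cdots\ge p_k$ that are not all equal, then
$\nilp{n}$ is within a constant factor of
\begin{displaymath}
    \prod_{i=1}^k \frac{p_i^{\,e(p_1\cdots p_{i-1})}}{p_i-1},
\end{displaymath}
and is asymptotic to it as $p_1\to\infty$. Powers of $p$ require an extra factor
$p$.

\S\ref{Sc:Enumeration}. We evaluate $\nilp{n}$ for $24\le n<32$, without a
computer. In particular,
\begin{displaymath}
    \nilp{24}=3{,}403{,}607{,}706{,}035{,}071{,}755{,}872{,}769{,}704{,}415{,}660{,}764{,}414.
\end{displaymath}

\S\ref{Sc:Remarks}. Earlier work, the origin of the methods, and the limits of
the results are discussed in the last section.

\section{Central extensions and their automorphisms}\label{Sc:Lifts}

We use three standard facts, cf. \cite{Bruck}. If $K\le Z(Q)$, then $Q$ is
nilpotent if and only if $Q/K$ is. The order of a subloop of a nilpotent loop
divides the order of the loop. A proper subloop contains at most half of the
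elements, so a loop of order $n$ has a generating set of size at most
$\log_2n$.

Let $F$ be a loop and $A=(A,+)$ a finite abelian group. As in \cite{DV},
$\zmap{F}{A}$ is the group of maps $\tau:F\to A$ with $\tau(1)=0$, and
$\coc{F}{A}$ is the group of \emph{cocycles}, the maps $\theta:F\times F\to A$
with $\theta(1,x)=\theta(x,1)=0$. The loop $\ext{F}{A}{\theta}$ is the set
$F\times A$ with multiplication
\begin{displaymath}
    (x,a)(y,b)=(xy,a+b+\theta(x,y)).
\end{displaymath}
The \emph{coboundaries} $\widehat\tau(x,y)=\tau(xy)-\tau(x)-\tau(y)$ form a
subgroup $\cob{F}{A}$ isomorphic to $\zmap{F}{A}/\Hom{F}{A}$. Hence
$\coh{F}{A}=\coc{F}{A}/\cob{F}{A}$ has order
\begin{equation}\label{Eq:H}
    |\coh{F}{A}|=|A|^{e(|F|)}\cdot|\Hom{F}{A}|.
\end{equation}

A \emph{pair} $(F,\alpha)$ is a loop with an automorphism. A \emph{module}
$A=(A,\beta)$ is a finite abelian group with an automorphism, and
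$\aut{A,\beta}$ is the centralizer of $\beta$ in $\aut{A}$. Given a pair and a
module, define an operator $D$ on $\zmap{F}{A}$ and on $\coc{F}{A}$ by
\begin{displaymath}
    D\tau(x)=\tau(\alpha x)-\beta\tau(x),\qquad
    D\theta(x,y)=\theta(\alpha x,\alpha y)-\beta\theta(x,y).
\end{displaymath}
Then $D\widehat\tau=\widehat{D\tau}$. The permutation
\begin{displaymath}
    [\alpha,\beta,\tau]:(x,a)\mapsto(\alpha x,\beta a+\tau(x))
\end{displaymath}
is an automorphism of $\ext{F}{A}{\theta}$ if and only if
$D\theta=\widehat\tau$. In that case we call $(\theta,\tau)$ a \emph{lift} of
$(\alpha,\beta)$.

The cocycles occurring in lifts form the group
$\inv{\alpha,\beta}=D^{-1}\cob{F}{A}$ of \cite{DV}. Let
\begin{displaymath}
    h_A(F,\alpha)=|\inv{\alpha,\beta}/\cob{F}{A}|
\end{displaymath}
be the number of cohomology classes fixed by $(\alpha,\beta)$. Every
$\theta\in\inv{\alpha,\beta}$ occurs in $|\Hom{F}{A}|$ lifts, so there are
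$h_A(F,\alpha)\cdot|\zmap{F}{A}|$ lifts.

From now on, $f$ denotes a function on pairs that is invariant under
isomorphisms. Put
\begin{align*}
    \langle f\rangle_n&=\sum_Q\frac1{|\aut{Q}|}\sum_{g\in\aut{Q}}f(Q,g),\\
    f_A(F,\alpha)&=\frac1{|\zmap{F}{A}|}\sum_{(\theta,\tau)\text{ a lift}}
        f(\ext{F}{A}{\theta},[\alpha,\beta,\tau]),
\end{align*}
where $Q$ runs over the nilpotent loops of order $n$ up to isomorphism. The
function $f_A$ is again invariant. Note that $\langle1\rangle_n=\nilp{n}$ and
$1_A=h_A$.

\begin{lemma}\label{Lm:Marked}
Let $(A,\beta)$ be a module of order $d$ dividing $n$. Let $z_A(Q,g)$ be the
number of submodules of $(Z(Q),g)$ isomorphic to $(A,\beta)$. Then
\begin{displaymath}
    |\aut{A,\beta}|\cdot\langle z_Af\rangle_n=\langle f_A\rangle_{n/d}.
\end{displaymath}
\end{lemma}
\begin{proof}
Fix nilpotent loops $Q$, $F$ of orders $n$, $n/d$. Consider all quadruples
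$(\alpha,\theta,\tau,\psi)$, where $\alpha\in\aut{F}$, $(\theta,\tau)$ is a lift
of $(\alpha,\beta)$, and $\psi:\ext{F}{A}{\theta}\to Q$ is an isomorphism. Give
each the weight $f(Q,g)$, where $g=\psi[\alpha,\beta,\tau]\psi^{-1}$. The total
weight is $|\aut{Q}|$ times the sum of
$f(\ext{F}{A}{\theta},[\alpha,\beta,\tau])$ over all $\alpha$ and all lifts with
$\ext{F}{A}{\theta}\cong Q$.

On the other hand, choosing $(\theta,\psi)$ amounts to choosing an embedding
$\iota:A\to Z(Q)$, an isomorphism $F\to Q/\iota(A)$, and coset representatives
$\sigma(x)$ with $\sigma(1)=1$; here $\psi(x,a)=\sigma(x)\iota(a)$. Given $\psi$,
an automorphism $g$ of $Q$ arises from some $(\alpha,\tau)$, necessarily unique,
if and only if $g\iota=\iota\beta$. Indeed, $\psi^{-1}g\psi$ then induces an
automorphism $\alpha$ of $F$ and sends $(x,0)(1,a)$ to
$(\alpha x,\tau(x))(1,\beta a)$ for some $\tau$. The total weight is therefore
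also
\begin{displaymath}
    |\aut{A,\beta}|\cdot|\aut{F}|\cdot|\zmap{F}{A}|\sum_g f(Q,g)z_{A,F}(Q,g),
\end{displaymath}
where $z_{A,F}$ counts those submodules $K\cong(A,\beta)$ for which $Q/K\cong F$.
Divide both expressions by $|\aut{Q}|\cdot|\aut{F}|\cdot|\zmap{F}{A}|$ and sum
over $Q$ and $F$.
\end{proof}

\section{Counting without separability}\label{Sc:Main}

A simple module $V$ is a finite field $\mathbb F_p(\lambda)$ on which $\beta$
acts as multiplication by $\lambda\ne0$. Its endomorphisms form a field of order
$|V|$. A module is \emph{semisimple} if it is a direct sum of simple modules. Its
$p$-primary component is then elementary abelian, $\beta$ has order prime to $p$
on it, and it is determined by the characteristic polynomial of $\beta$. Let
$\mathcal S(d)$ be a set of representatives of the semisimple modules of order
$d$, so $|\mathcal S(d)|\le d$. For $A=\bigoplus_VV^{m_V}$, with pairwise
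nonisomorphic simple modules $V$, let
\begin{equation}\label{Eq:c}
    c(A)=-\prod_V\prod_{j=1}^{m_V}\frac1{1-|V|^j}.
\end{equation}

\begin{lemma}\label{Lm:Mobius}
\begin{enumerate}
\item[(i)] If $Z$ is a nonzero module, then $\sum_Ac(A)|\aut{A,\beta}|=1$, where
    $A$ runs over the nonzero semisimple submodules of $Z$.
\item[(ii)] $\sum_{A\in\mathcal S(d)}c(A)=-\mu(d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The semisimple submodules are the submodules of the socle
$\bigoplus V^{r_V}\ne0$. Choosing one means choosing, for every $V$, a subspace of
an $r_V$-dimensional space over the field of order $q=|V|$. Since
$|GL_m(q)|/\prod_{j\le m}(1-q^j)=(-1)^mq^{m(m-1)/2}$, the sum of
$-c(A)|\aut{A,\beta}|$ over all these submodules is
\begin{displaymath}
    \prod_V\sum_m(-1)^mq^{m(m-1)/2}\binom{r_V}{m}_{\!q}.
\end{displaymath}
This vanishes by the $q$-binomial theorem, and the zero submodule contributes
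$1$.

(ii) The sum of $-c(A)$ is multiplicative in $d$. Fix a prime $p$. We have
Euler's identity $\sum_mz^m/\prod_{j\le m}(1-q^j)=\prod_{i\ge1}(1-zq^{-i})$.
Unique factorization in $\mathbb F_p[t]$ gives
$\prod_V(1-y^{\dim V})=(1-py)/(1-y)$, the product being over the simple modules
of characteristic $p$. Hence
\begin{displaymath}
    -\sum_{m\ge0}x^m\sum_{A\in\mathcal S(p^m)}c(A)
    =\prod_{i\ge1}\frac{1-xp^{1-i}}{1-xp^{-i}}=1-x.\qedhere
\end{displaymath}
\end{proof}

\begin{theorem}\label{Th:Main}
For every $n>1$ and every invariant function $f$,
\begin{equation}\label{Eq:Master}
    \langle f\rangle_n=\sum_{1<d\mid n}\ \sum_{A\in\mathcal S(d)}
    c(A)\langle f_A\rangle_{n/d}.
\end{equation}
In particular,
\begin{equation}\label{Eq:Main}
    \nilp{n}=\sum_{1<d\mid n}T_d,\qquad\text{where}\quad
    T_d=\sum_{A\in\mathcal S(d)}c(A)\langle h_A\rangle_{n/d}.
\end{equation}
\end{theorem}
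\begin{proof}
A nilpotent loop $Q$ of order $n$ has a nontrivial center. Lemma
\ref{Lm:Mobius}(i), applied to $(Z(Q),g)$, says that
$\sum_{1<d\mid n}\sum_{A\in\mathcal S(d)}c(A)|\aut{A,\beta}|z_A(Q,g)=1$. Multiply
by $f(Q,g)$ and use Lemma \ref{Lm:Marked}.
\end{proof}

For a prime $p$, Burnside's lemma shows that $T_p$ is the number of orbits of
$\aut{F}\times\aut{\Z_p}$ on $\coh{F}{\Z_p}$, summed over $F$. These are the
orbits counted in \cite[Theorem 4.5]{DV}. The terms with composite $d$ correct
for all isomorphisms between loops from different orbits. By Lemma
\ref{Lm:Mobius}(ii), $T_n=-\mu(n)$.

\section{The invariant subspaces in closed form}\label{Sc:Inv}

Let $(F,\alpha)$ be a pair, $F^*=F\setminus\{1\}$, and let $(A,\beta)$ be
semisimple. The number of cycles of length $\ell$ of $\alpha$ on $F^*\times F^*$
exceeds the number of such cycles on $F^*$ by
\begin{displaymath}
    e_\ell(\alpha)=\frac1\ell\sum_{j\mid\ell}\mu(\ell/j)\,e(|\fix{\alpha^j}|).
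\end{displaymath}
On a cycle of length $\ell$, a solution of $Du=0$ is determined by one value,
which is an arbitrary element of $\fix{\beta^\ell}$. Thus
\begin{equation}\label{Eq:E}
    E_A(\alpha):=\prod_\ell|\fix{\beta^\ell}|^{e_\ell(\alpha)}
    =\frac{|\{\theta\in\coc{F}{A};\;D\theta=0\}|}{|\{\tau\in\zmap{F}{A};\;D\tau=0\}|}.
\end{equation}
This number depends on $\alpha$ only through its cycle type.

Suppose first that $A$ is a $p$-group. Fix an integer $s>0$ prime to $p$ such
that $\beta^s=1$ and the order of $\alpha^s$ is a power of $p$. Consider the
subloops
\begin{displaymath}
    F_{-1}=1,\qquad F_j=\fix{\alpha^{sp^j}}\quad(j\ge0).
\end{displaymath}
Let $\mathcal K_A(F,\alpha)$ be the group of sequences
$\kappa=(\chi_0,\chi_1,\dots)$ such that
\begin{equation}\label{Eq:K}
    \chi_j\in\Hom{F_j}{A},\qquad\chi_j\alpha=\beta\chi_j,\qquad\chi_j(F_{j-1})=0.
\end{equation}
For general $A$, let $\mathcal K_A(F,\alpha)$ be the product of these groups over
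the primary components of $A$. Put $K_A=|\mathcal K_A|$. If $F$ is nilpotent of
order prime to $|A|$, then $K_A=1$.

For a map $u$ from a set permuted by $\alpha$ to $A$, write
$Du(y)=u(\alpha y)-\beta u(y)$ and
$N_\ell u(y)=\sum_{i=0}^{\ell-1}\beta^{\ell-1-i}u(\alpha^iy)$. Then
\begin{equation}\label{Eq:Power}
    [\alpha,\beta,\tau]^\ell=[\alpha^\ell,\beta^\ell,N_\ell\tau].
\end{equation}

\begin{lemma}\label{Lm:Norm}
Let $A$ be a $p$-group and $s$ as above. Let $Y$ be $F^*$ or $F^*\times F^*$, let
$Y_j$ be the set of points of $Y$ fixed by $\alpha^{sp^j}$, and
$Y_{-1}=\emptyset$. Then $u\mapsto(N_{sp^j}u|_{Y_j})_{j\ge0}$ induces an
isomorphism from the cokernel of $D$ on the maps $Y\to A$ onto the group of
sequences of maps $v_j:Y_j\to A$ with $Dv_j=0$ and $v_j|_{Y_{j-1}}=0$.
\end{lemma}
\begin{proof}
Let $L=sp^j$. On $Y_{j-1}$ we have $N_Lu=pN_{L/p}u=0$. It therefore suffices to
show that $N_L$ induces an isomorphism from the cokernel of $D$ to the kernel of
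$D$ on a single cycle in $Y_j\setminus Y_{j-1}$. The length $\ell$ of this cycle
divides $L$, and $L/\ell$ is prime to $p$.

By telescoping, $N_LD=DN_L=0$ on the cycle, so the map is well defined. The
kernel and cokernel have the same order, so we only need surjectivity. Let
$Dv=0$, and let $u$ agree with $v$ at one point $y$ of the cycle and vanish
elsewhere. Since $\beta^\ell v(y)=v(y)$, we get
$N_Lu(y)=(L/\ell)\beta^{-1}v(y)$, and hence $N_Lu=(L/\ell)\beta^{-1}v$. As
$(L/\ell)\beta^{-1}$ permutes the kernel of $D$, we are done.
\end{proof}

We call $(N_{sp^j}\tau|_{F_j})_{j\ge0}$, taken in each primary component, the
\emph{class} of $\tau\in\zmap{F}{A}$.

\begin{theorem}\label{Th:Inv}
Let $(F,\alpha)$ be a pair and $(A,\beta)$ a semisimple module. Then
\begin{displaymath}
    h_A(F,\alpha)=E_A(\alpha)\,K_A(F,\alpha).
\end{displaymath}
More generally, choose a map $\tau_\kappa$ of class $\kappa$ for every
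$\kappa\in\mathcal K_A(F,\alpha)$, with $\tau_0=0$. Let $\overline f(\kappa)$ be
the average of $f(\ext{F}{A}{\theta},[\alpha,\beta,\tau_\kappa])$ over the
solutions $\theta$ of $D\theta=\widehat{\tau_\kappa}$. Then
\begin{equation}\label{Eq:Classes}
    f_A(F,\alpha)=E_A(\alpha)\sum_{\kappa\in\mathcal K_A(F,\alpha)}\overline f(\kappa).
\end{equation}
\end{theorem}
\begin{proof}
We apply Lemma \ref{Lm:Norm} in each primary component. For $Y=F^*$ it shows that
the classes correspond to the cosets of $D\,\zmap{F}{A}$, and that they are
precisely the sequences of maps $\chi_j:F_j\to A$ satisfying the last two
conditions of \eqref{Eq:K}. For $Y=F^*\times F^*$ it shows that
$\widehat\tau\in D\,\coc{F}{A}$ if and only if $N_{sp^j}\widehat\tau$ vanishes on
$F_j\times F_j$ for all $j$. But there $N_{sp^j}\widehat\tau=\widehat{\chi_j}$.
Hence $\tau$ occurs in a lift if and only if every $\chi_j$ is a homomorphism,
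that is, if and only if its class is in $\mathcal K_A$.

Each class consists of $|D\,\zmap{F}{A}|$ maps. For a class in $\mathcal K_A$,
each of these maps occurs with as many cocycles as there are solutions of
$D\theta=0$. By \eqref{Eq:E}, the class accounts for
$E_A(\alpha)\cdot|\zmap{F}{A}|$ lifts. Finally, $[1,1,\sigma]$ is an isomorphism
between the pairs given by the lifts $(\theta,\tau)$ and
$(\theta+\widehat\sigma,\tau+D\sigma)$. So the average of $f$ is the same for all
maps in a class. This proves \eqref{Eq:Classes}, and $f=1$ gives the first claim.
\end{proof}

The case $F=\Z_q$, $A=\Z_p$, $p\ne q$ is the dimension formula of
\cite[Theorem 6.5]{DV}. To use Theorem \ref{Th:Inv} twice in a row, we need to
average numbers of homomorphisms. Write $\mathrm{Hom}_*$ for homomorphisms that
intertwine the given automorphisms.

\begin{lemma}\label{Lm:Average}
Let $A$ be semisimple and $V$ simple. Equip $\ext{F}{A}{\theta}$ with the
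automorphism $[\alpha,\beta,0]$, where $D\theta=0$. The average of
$|\mathrm{Hom}_*(\ext{F}{A}{\theta},V)|$ over these $\theta$ is
\begin{displaymath}
    |\mathrm{Hom}_*(F,V)|+\frac{|\mathrm{Hom}_*(A,V)|-1}{E_V(\alpha)}.
\end{displaymath}
\end{lemma}
\begin{proof}
The homomorphisms in question are the maps $(x,a)\mapsto\sigma(x)+\chi(a)$ with
$\chi\in\mathrm{Hom}_*(A,V)$, $\sigma\in\zmap{F}{V}$, $D\sigma=0$ and
$\widehat\sigma=-\chi\theta$. The choice $\chi=0$ gives the first summand. If
$\chi\ne0$, then $\chi$ is a split surjection, so $\chi\theta$ is uniformly
distributed over the kernel of $D$ on $\coc{F}{V}$. By \eqref{Eq:E}, the average
number of suitable $\sigma$ is then $1/E_V(\alpha)$.
\end{proof}

\section{A formula for every order}\label{Sc:All}

A \emph{tower} of order $n$ is a sequence $\mathbf A=(A_1,\dots,A_k)$ of modules
$(A_i,\beta_i)\in\mathcal S(d_i)$, where $d_i>1$ and $d_1\cdots d_k=n$. Let
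$X_0=\{0\}$ and $X_i=X_{i-1}\times A_i$, regarded as sets with base point $0$.
Let $U(\mathbf A)$ be the set of sequences $\tau=(\tau_1,\dots,\tau_k)$ of maps
$\tau_i:X_{i-1}\to A_i$ with $\tau_i(0)=0$. Such a sequence defines a permutation
$w$ of every $X_i$ by
\begin{displaymath}
    w(x,a)=(wx,\beta_ia+\tau_i(x)),\qquad x\in X_{i-1},\ a\in A_i.
\end{displaymath}

We attach to $\tau$ integers $\Delta_i(x,y,z)$, for $x$, $y$, $z\in X_i$. Let
$\ell$ be the length of the cycle of $w$ through the ordered pair $(x,y)$. Call
$(x,y,z)$ \emph{admissible} if $w^\ell z=z$, if $x=0$ implies $z=y$, and if $y=0$
implies $z=x$. Put $\Delta_i=0$ on inadmissible triples, and $\Delta_k=1$ on
admissible ones. For an admissible triple with $i<k$, write
$w^\ell(v,a)=(v,\beta_{i+1}^\ell a+t(v))$ for $v=x$, $y$, $z$, and put
\begin{equation}\label{Eq:Delta}
    \Delta_i(x,y,z)=\sum_{u}\prod_{(a,b)}
    \Delta_{i+1}\bigl((x,a),(y,b),(z,a+b+u)\bigr).
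\end{equation}
Here $u$ runs over the solutions in $A_{i+1}$ of
\begin{equation}\label{Eq:u}
    (1-\beta_{i+1}^\ell)u=t(z)-t(x)-t(y),
\end{equation}
and $((x,a),(y,b))$ runs over a set of representatives of the cycles of $w^\ell$
on the ordered pairs above $(x,y)$. Finally, let $\Delta(\tau)=\Delta_0(0,0,0)$.

\begin{theorem}\label{Th:All}
For every $n>1$,
\begin{equation}\label{Eq:All}
    \nilp{n}=\sum_{\mathbf A}\frac{c(A_1)\cdots c(A_k)}{|U(\mathbf A)|}
    \sum_{\tau\in U(\mathbf A)}\Delta(\tau),
\end{equation}
where $\mathbf A$ runs over the towers of order $n$. The right hand side can be
evaluated in time $2^nn^{O(1)}$ and space $n^{O(1)}$.
\end{theorem}
\begin{proof}
Apply \eqref{Eq:Master} to $f=1$, then to every resulting function, and so on
until order $1$ is reached. This yields \eqref{Eq:All} with $\Delta(\tau)$
replaced by the number of sequences of cocycles $(\theta_1,\dots,\theta_k)$ such
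that $w$ is an automorphism of every loop $X_i=\ext{X_{i-1}}{A_i}{\theta_i}$. We
must show that this number is $\Delta(\tau)$.

Let $x$, $y$, $z\in X_i$, and let $\ell$ be as above. A \emph{partial product}
over $(x,y,z)$ assigns an element $x'y'\in X_j$ to every $(x',y')\in X_j\times
X_j$ above $(x,y)$, for $i\le j\le k$, so that $xy=z$ and:
\begin{enumerate}
\item[(a)] $(x',a)(y',b)=(x'y',a+b+\theta(x',y'))$ for some $\theta(x',y')$,
\item[(b)] $0y'=y'$ and $x'0=x'$ whenever these products are defined,
\item[(c)] $w^\ell(x'y')=w^\ell x'\cdot w^\ell y'$.
\end{enumerate}
The partial products over $(0,0,0)$ at level $0$ are exactly the objects to be
counted. We show by downward induction on $i$ that there are $\Delta_i(x,y,z)$
partial products over $(x,y,z)$. This is clear for inadmissible triples and for
$i=k$.

In the remaining case, level $i+1$ of a partial product is determined by
$u=\theta(x,y)$, and (c) holds at this level if and only if $u$ satisfies
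\eqref{Eq:u}. The restriction to the pairs above $((x,a),(y,b))$ is a partial
product over $((x,a),(y,b),(z,a+b+u))$.

Conversely, fix a solution $u$ and a partial product for each representative in
\eqref{Eq:Delta}. Each of these commutes with the stabilizer of its
representative in $\langle w^\ell\rangle$, so (c) extends it uniquely along the
cycle. By \eqref{Eq:u}, the extension agrees at level $i+1$ with the product
defined by $u$. It satisfies (b) because $w$ fixes $0$, and it satisfies (a)
because $w$ is affine on the fibers of $X_j\to X_{j-1}$, with the same linear
part on all of them. Hence the number of partial products obeys
\eqref{Eq:Delta}.

It remains to estimate the cost. By induction, $n$ has at most $n^2$ ordered
factorizations, since $\sum_{d>1}d^{-2}<1$. So there are at most $n^3$ towers.
Using $d\le2^{d-1}$, we get
\begin{displaymath}
    |U(\mathbf A)|\le\prod_id_i^{|X_{i-1}|}\le\prod_i2^{|X_i|-|X_{i-1}|}=2^{n-1}.
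\end{displaymath}
For given $\tau$, all values $\Delta_i$ are obtained with $O(n^3)$ additions and
multiplications of integers of polynomial length.
\end{proof}

\section{Nilpotent loops of squarefree order and of orders $p^2$ and
$4q$}\label{Sc:Closed}

For a unit $u$ modulo $dm$, with $d$ squarefree, let $E_d(u,m)$ be the number
\eqref{Eq:E} for multiplication by $u$ on $F=\Z_m$ and on $A=\Z_d$. Explicitly,
\begin{displaymath}
    E_d(u,m)=\prod_{\ell\ge1}\gcd(u^\ell-1,d)^{\frac1\ell\sum_{j\mid\ell}
    \mu(\ell/j)\,e(\gcd(u^j-1,m))}.
\end{displaymath}

\begin{theorem}\label{Th:Squarefree}
If $n>1$ is squarefree, then
\begin{displaymath}
    \nilp{n}=\frac{\mu(n)}{\varphi(n)}\sum_{u\in\Z_n^\times}\
    \sum_{d_1\cdots d_k=n}(-1)^k\prod_{i=2}^kE_{d_i}(u,d_1\cdots d_{i-1}),
\end{displaymath}
where the inner sum is over the ordered factorizations of $n$ into factors
$d_i>1$.
\end{theorem}
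\begin{proof}
For squarefree $d$, the modules in $\mathcal S(d)$ are $(\Z_d,u)$ with
$u\in\Z_d^\times$, and $c(\Z_d,u)=-\mu(d)/\varphi(d)$. At every step of the
iteration of \eqref{Eq:Master}, the orders of $A$ and $F$ are coprime, so
$K_A=1$. If $f$ depends only on the cycle type, then by \eqref{Eq:Classes},
$f_A(F,\alpha)$ is $E_A(\alpha)$ times the value of $f$ at the cycle type of
$\alpha\times\beta$. This again depends only on the cycle type of $\alpha$. The
formula follows by induction and the Chinese Remainder Theorem.
\end{proof}

\begin{corollary}\label{Cr:pq}
Let $p\ne q$ be primes, and let
$G(p,q)=\sum_{d\mid q-1}\varphi(d)\gcd(d,p-1)(p^{e(q)/d}-1)$. Then
\begin{align*}
    \nilp{pq}&=1+\frac{G(p,q)+G(q,p)}{(p-1)(q-1)},\\
    \nilp{p^2}&=1+\frac1{(p-1)^2}\sum_{d\mid p-1}\varphi(d)
    \bigl((d+p-1)p^{e(p)/d}-d\bigr).
\end{align*}
\end{corollary}
\begin{proof}
Let $A=\Z_p$ and $F=\Z_q$, allowing $p=q$, and let $\alpha$ have order $d$. Then
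$E_A(\alpha)=p^{e(q)/d}$ for the $\gcd(d,p-1)$ values of $\beta$ with
$\beta^d=1$, and $E_A(\alpha)=1$ otherwise. We have $K_A=p$ if $p=q$ and
$\alpha=\beta$, and $K_A=1$ otherwise. Substitute into \eqref{Eq:Main}, using
$c(A)=1/(p-1)$, $T_{pq}=-1$ and $T_{p^2}=0$.
\end{proof}

We denote by $\two$, $\four$ the simple modules of orders $2$, $4$, and by
$\three^\pm$ the modules $(\Z_3,\pm1)$. By \eqref{Eq:c}, $c(\two)=1$,
$c(\two\oplus\two)=-1/3$ and $c(\four)=1/3$. The \emph{mass} of a set of pairs of
order $m$ is $\langle f\rangle_m$ for its indicator function $f$, and averages
are taken with respect to mass. Inspecting $\Z_4$ and $\Z_2\times\Z_2$, we find
for $m=4$:
\begin{equation}\label{Eq:Four}
    \begin{array}{l|ccc}
    \text{cycle type of }\alpha&1^4&1^2\,2&1\,3\\
    \hline
    \text{mass}&2/3&1&1/3\\
    \text{nonzero }e_\ell&e_1=6&e_2=3&e_3=2\\
    \text{average of }K_\two&5/2&4&1
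    \end{array}
\end{equation}

\begin{theorem}\label{Th:4q}
Let $q$ be an odd prime. Put $k_d=1+2^{-e(q)/d}$ for odd $d$, and $k_d=2$ for
even $d$. Then
\begin{align*}
    (q-1)\nilp{4q}={}&\sum_{d\mid q-1}\varphi(d)k_d\,2^{(e(2q)+e(q))/d}
    -\frac13\sum_{d\mid q-1,\ 3\nmid d}\varphi(d)\bigl(4^{e(q)/d}-1\bigr)\\
    &+\frac23(q^6-1)+2(q^3-1)+\frac{\gcd(3,q-1)}3(q^2-1).
\end{align*}
\end{theorem}
\begin{proof}
To find $T_2$, expand $\langle h_\two\rangle_{2q}$ by \eqref{Eq:Master} and
\eqref{Eq:Classes}. The divisors $q$ and $2q$ both produce the pairs
$(\Z_2\times\Z_q,1\times\beta)$, with opposite weights, so they cancel. What
remains are the extensions $F$ of $\two$ by $(\Z_q,\gamma)$, with
$\alpha=\gamma\times1$. Those with $\gamma$ of order $d$ have total weight
$\varphi(d)2^{e(q)/d}/(q-1)$, and $E_\two(\alpha)=2^{e(2q)/d}$.

If $d$ is odd, then $K_\two=|\mathrm{Hom}_*(F,\two)|$ has average $k_d$ by Lemma
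\ref{Lm:Average}. If $d$ is even, then $F_0$ is the central subgroup of order
$2$, every $F_j$ with $j\ge0$ is $F_0$ or $F$, and $F/F_0\cong\Z_q$. Hence
$K_\two=2=k_d$. So $(q-1)T_2$ is the first sum.

For $T_4$ we have $F=\Z_q$ and $K_A=1$. The contributions of $\two\oplus\two$ and
$\four$ cancel when $3$ divides the order $d$ of $\alpha$, and what is left of
$(q-1)T_4$ is the second term. By \eqref{Eq:Four}, the last three terms add up to
$(q-1)(T_q-2)$. Finally, $T_{2q}=-2$, because $h_A=2$ for $F=\Z_2$, and
$T_{4q}=0$.
\end{proof}

\section{The asymptotic growth of $\nilp{n}$}\label{Sc:Asymptotic}

For a prime $r$, let
\begin{displaymath}
    M(n)=\sum_Q\frac1{|\aut{Q}|},\qquad
    M_r(n)=\sum_Q\frac{|\Hom{Q}{\Z_r}|}{|\aut{Q}|},
\end{displaymath}
with $Q$ running over the nilpotent loops of order $n$. Thus $(n-1)!\,M(n)$ is
the number of normalized latin squares of order $n$ that define nilpotent loops.
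Let $c(d)$ be the value \eqref{Eq:c} for the semisimple module of order $d$ with
$\beta=1$, and let $d_r$ be the $r$-part of $d$. Apply \eqref{Eq:Master} to
functions supported on $g=1$, and use Lemma \ref{Lm:Average}. This gives the
recurrences
\begin{align}
    M(n)&=\sum_{1<d\mid n}c(d)\,d^{e(n/d)}M(n/d),\notag\\
    M_r(n)&=\sum_{1<d\mid n}c(d)\,d^{e(n/d)}
    \bigl(M_r(n/d)+(d_r-1)r^{-e(n/d)}M(n/d)\bigr),\label{Eq:Mr}
\end{align}
with $M(1)=M_r(1)=1$.

For $n=p_1\cdots p_k$ with primes $p_1\ge\cdots\ge p_k$, let
\begin{equation}\label{Eq:Lambda}
    \Lambda(n)=\prod_{i=1}^k\frac{p_i^{\,e(p_1\cdots p_{i-1})}}{p_i-1}.
\end{equation}
We write $x\approx y$ for $\log(x/y)=O(\log^2n)$. All implied constants are
absolute.

\begin{lemma}\label{Lm:Estimates}
\begin{enumerate}
\item[(i)] $\nilp{n}\approx M_r(n)\approx M(n)\approx\Lambda(n)$.
\item[(ii)] If $n$ is composite with least prime divisor $p$, and $d\ne1$, $p$ is
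    a divisor of $n$, then
    $d^{e(n/d)}\Lambda(n/d)\le\Lambda(n)\exp(-\sqrt n/3+O(\log n))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the product \eqref{Eq:Lambda} for an arbitrary ordering of the primes.
Suppose that $p<q$ are adjacent, with $p$ first, and that the primes before them
have product $m$. We have $e(mq)-e(m)=m(q-1)(mq+m-3)$ and
$(q-1)\log p\ge(p-1)\log q$. So exchanging $p$ and $q$ increases the logarithm of
the product by
\begin{equation}\label{Eq:Exchange}
\begin{split}
    (e(mq)-e(m))\log p&-(e(mp)-e(m))\log q\\
    &\ge m^2(p-1)(q-p)\log q\ge m^2q/3.
\end{split}
\end{equation}
In particular, $\Lambda(n)$ is the maximum over all orderings.

(i) A loop $Q$ of order $n$ satisfies $|\aut{Q}|\le n^{\log_2n}$ and
$|\Hom{Q}{\Z_r}|\le n$, which gives the first two relations. For a prime $q$
dividing $n$, let $t_q=q^{e(n/q)}M(n/q)/(q-1)$. By Lemma \ref{Lm:Marked}, $t_q$
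is the sum over $Q$ of the number of central subgroups of order $q$, divided by
$|\aut{Q}|$. Hence $\max_qt_q/n\le M(n)\le n\max_qt_q$. Iterating at most
$\log_2n$ times, we obtain $M(n)\approx\Lambda(n)$.

(ii) If $d=q$ is a prime, append $q$ to the decreasing ordering for $n/q$, which
ends in $p$. Then \eqref{Eq:Exchange} applies with $m=n/(pq)$, and
$m^2q\ge\sqrt n$.

If $d$ is composite, append the prime factors of $d$ with the least one, $q$,
last. As $e$ is nondecreasing on the positive integers, we get
\begin{displaymath}
    \Lambda(n)\ge d^{e(n/d)-1}\Lambda(n/d)\,2^{e(n/q)-e(n/d)}.
\end{displaymath}
Now $t=n/q\ge\sqrt n$ and $n/d\le t/2$, so
$e(n/q)-e(n/d)\ge3t^2/4-3t\ge\sqrt n-O(1)$.
\end{proof}

\begin{theorem}\label{Th:Asymptotic}
Let $n$ be composite, let $p$ be its least prime divisor, and let $m=n/p$. Then
\begin{equation}\label{Eq:Asymptotic}
    \nilp{n}=\bigl(1+O(\exp(-\sqrt n/4))\bigr)\,\frac{p^{e(m)}}{p-1}\,M_p(m).
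\end{equation}
Put $\varepsilon(n)=p$ if $n$ is a power of $p$, and $\varepsilon(n)=1$
otherwise. Then the ratio $\nilp{n}/(\varepsilon(n)\Lambda(n))$ lies between two
positive constants, and it tends to $1$ as the largest prime divisor of $n$ tends
to infinity.
\end{theorem}
\begin{proof}
Call a quantity \emph{negligible} if its absolute value is at most
$\Lambda(n)\exp(-\sqrt n/3+O(\log^2n))$. In \eqref{Eq:Main} we have
$|c(A)|\le1$, $|\mathcal S(d)|\le d$, and $h_A\le d^{e(n/d)}n^{\log_2n}$ by
\eqref{Eq:H}. By Lemma \ref{Lm:Estimates}, the sum of all $T_d$ with $d\ne p$ is
negligible.

By \eqref{Eq:H}, the terms of $T_p$ with $(\alpha,\beta)=(1,1)$ add up to
$p^{e(m)}M_p(m)/(p-1)\approx\Lambda(n)$. If $\alpha=1\ne\beta$, then $h_A=1$. If
$\alpha\ne1$, then $\alpha$ fixes at most $m/2$ points, so it has at most
$5m^2/8$ cycles on $F\times F$. Now $h_A$ is the order of the kernel of $D$ on
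$\coh{F}{A}$, hence also of its cokernel. It is thus at most the order of the
cokernel of $D$ on $\coc{F}{A}$, and so
\begin{equation}\label{Eq:Small}
    h_A(F,\alpha)\le p^{5m^2/8}\qquad\text{if }(\alpha,\beta)\ne(1,1).
\end{equation}
We have $m\ge\sqrt n$, and $5m^2/8\le e(m)-m$ for $m\ge11$. The remaining terms
of $T_p$ therefore have a negligible sum, which proves \eqref{Eq:Asymptotic}.

In \eqref{Eq:Mr}, the terms with $d\ne p$ are again negligible. The second
summand for $d=p$ occurs only when $r=p$, and it is at most $p^{1-e(m)}$ times
the first. Hence, uniformly in $r$,
\begin{displaymath}
    M_r(n)=\bigl(1+O(\exp(-\sqrt n/4))\bigr)\,\frac{p^{e(m)}}{p-1}\,M_r(m).
\end{displaymath}
Write $n_i=p_1\cdots p_i$. Apply \eqref{Eq:Asymptotic} to $n_k=n$, and the last
formula with $r=p$ to $n_{k-1},\dots,n_2$. Since
$M_p(p_1)=\varepsilon(n)/(p_1-1)$, we obtain
\begin{displaymath}
    \nilp{n}=\varepsilon(n)\Lambda(n)\prod_{i=2}^k
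    \bigl(1+O(\exp(-\sqrt{n_i}/4))\bigr).
\end{displaymath}
All factors are positive. Only finitely many values occur for bounded $n_i$,
because $M_r(n_i)=M(n_i)$ when $r$ does not divide $n_i$. As
$n_i\ge2^{i-1}p_1$, both remaining claims follow.
\end{proof}

For $n=2q$ we recover \cite[Theorem 7.3]{DV}. The same estimates describe a
typical nilpotent loop.

\begin{corollary}
Let $n$ be composite with least prime divisor $p$. All but a proportion
$O(\exp(-\sqrt n/4))$ of the isomorphism types of nilpotent loops $Q$ of order
$n$ satisfy $|Z(Q)|=p$ and $\aut{Q}\cong\Hom{Q/Z(Q)}{Z(Q)}$.
\end{corollary}
\begin{proof}
The loop $Q$ is determined by $A=Z(Q)$, $F=Q/A$ and an element of $\coh{F}{A}$.
There are at most $d$ abelian groups of order $d$, so the loops with $|A|\ne p$
are negligible in number by \eqref{Eq:H} and Lemma \ref{Lm:Estimates}. By
\eqref{Eq:Small}, so are the loops with $|A|=p$ that have an automorphism
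inducing $(\alpha,\beta)\ne(1,1)$. The automorphisms of any other loop are the
maps $[1,1,\tau]$ with $\widehat\tau=0$.
\end{proof}

\section{Enumeration of nilpotent loops of order less than $32$}\label{Sc:Enumeration}

\begin{theorem}\label{Th:Values}
The numbers $\nilp{n}$ for composite $n$ with $24\le n<32$ are as in Table
\ref{Tb:Values}.
\end{theorem}

\begin{table}[ht]
\caption{Nilpotent loops of composite order $24\le n<32$.}\label{Tb:Values}
\begin{displaymath}
    \begin{array}{c|l}
    n&\nilp{n}\\
    \hline
    24&3{,}403{,}607{,}706{,}035{,}071{,}755{,}872{,}769{,}704{,}415{,}660{,}764{,}414\\
    25&76{,}299{,}930\\
    26&453{,}709{,}822{,}561{,}251{,}284{,}623{,}981{,}727{,}533{,}724{,}162{,}048\\
    27&1{,}749{,}943{,}647{,}935{,}321{,}225{,}088{,}282{,}194\\
    28&(2^{186}+2^{156}+2^{94}+2^{63}+2^{53}+2^{33})/6-(2^{60}+2^{30}-2)/18+13{,}194\\
    30&531{,}465\cdot2^{179}+2{,}511\cdot2^{88}+81\cdot2^{44}+2^9(3^{72}-3^{12})\\
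    &\quad{}+16(3^{36}-3^6)+4(3^{18}-3^3)+(5^{20}+5^{10})/2-15
    \end{array}
\end{displaymath}
\end{table}

The value for $n=26$ is from \cite{DV}. The values for $n=25$, $28$ and $30$ are
instances of Corollary \ref{Cr:pq}, Theorem \ref{Th:4q} and Theorem
\ref{Th:Squarefree}. It remains to treat $n=24$ and $n=27$.

To evaluate $\langle h_A\rangle_m$ in \eqref{Eq:Main}, we expand it once more by
\eqref{Eq:Master} and \eqref{Eq:Classes}, writing $B$ for the module and
$(G,\gamma)$ for the factor pair. We group the terms into \emph{rows} according
to $B$, the cycle type of $\gamma$, and the class $\kappa$. The \emph{weight} of
a row is the sum of $c(B)E_B(\gamma)/|\aut{G}|$ over its triples
$(G,\gamma,\kappa)$. The cycle type of the lifted automorphism $\alpha$ of $F$
is read off from \eqref{Eq:Power}. A row contributes its weight times
$E_A(\alpha)$ times the average $\overline K_A$ of $K_A(F,\alpha)$.

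Besides the values of $c$ already given, we need $c(\three^\pm)=1/2$,
$c(\two\oplus\three^\pm)=-1/2$, $c(\two^{\oplus3})=1/21$,
$c(\two\oplus\four)=-1/3$, $c(\two\oplus\two\oplus\three^\pm)=1/6$ and
$c(\four\oplus\three^\pm)=-1/6$. Each of the two simple modules of order $8$ has
$c=1/7$.

\subsection{n=24}

\emph{The term $T_2$.} The pairs of order $4$ are described in \eqref{Eq:Four}.
By the proof of Theorem \ref{Th:4q}, the pairs of order $6$ have type $1^6$, with
mass $2$ and $\overline K_\two=5/4$, or type $1^2\,2^2$, with mass $1$ and
$K_\two=2$. The group $\Z_6$ contributes mass $1/2$ to each type. The resulting
rows for $m=12$ are in Table \ref{Tb:12}.

\begin{table}[ht]
\caption{The rows for pairs of order $12$.}\label{Tb:12}
\begin{displaymath}
    \begin{array}{r|c|c|c|c|c|c}
    &B&\gamma&\kappa&\text{weight}&\alpha&\overline K_\two\\
    \hline
    1&\two&1^6&0&2^{21}&1^{12}&5/4+2^{-20}\\
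    2&\two&1^6&\ne0&2^{19}&1^6\,2^3&5/2\\
    3&\two&1^2\,2^2&0&2^{10}&1^4\,2^4&3\\
    4&\two&1^2\,2^2&\ne0&2^{10}&1^2\,2^5&3\\
    \hline
    5&\three^+&1^4&0&243&1^{12}&5/2\\
    6&\three^-&1^4&0&1/3&1^4\,2^4&5/2\\
    7&\three^+&1^2\,2&0&27/2&1^6\,2^3&4\\
    8&\three^-&1^2\,2&0&27/2&1^2\,2^5&4\\
    9&\three^+&1\,3&0&3/2&1^3\,3^3&1\\
    10&\three^-&1\,3&0&1/6&1\,2\,3\,6&1\\
    \hline
    11&\two\oplus\two&1^3&0&-8/3&1^{12}&7/4\\
    12&\two\oplus\two&1\,2&0&-2/3&1^4\,2^4&4\\
    13&\four&1^3&0&1/6&1^3\,3^3&1\\
    14&\four&1\,2&0&1/6&1\,2\,3\,6&1\\
    \hline
    15&\two\oplus\three^+&1^2&0&-1/2&1^{12}&3\\
    16&\two\oplus\three^-&1^2&0&-1/2&1^4\,2^4&3\\
    17&\two\oplus\three^+&1^2&\ne0&-1/2&1^6\,2^3&4\\
    18&\two\oplus\three^-&1^2&\ne0&-1/2&1^2\,2^5&4\\
    \hline
    19&\two\oplus\two\oplus\three^+&1&0&1/6&1^{12}&4\\
    20&\two\oplus\two\oplus\three^-&1&0&1/6&1^4\,2^4&4\\
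    21&\four\oplus\three^+&1&0&-1/6&1^3\,3^3&1\\
    22&\four\oplus\three^-&1&0&-1/6&1\,2\,3\,6&1
    \end{array}
\end{displaymath}
\end{table}

The last column is obtained from \eqref{Eq:K} as follows.
\begin{enumerate}
\item[$\bullet$] Types $1^{12}$ and $1^3\,3^3$. Here
    $K_\two=|\mathrm{Hom}_*(F,\two)|$, and Lemma \ref{Lm:Average} applies.
\item[$\bullet$] Type $1^6\,2^3$. The subloop $F_0$ has index $2$, so it is
    normal and $K_\two=2|\Hom{F_0}{\Z_2}|$. In row 2, $F_0$ is an extension of
    $\Z_2$ by $\Z_3$ with uniformly distributed cocycle, so $|\Hom{F_0}{\Z_2}|$
    has average $5/4$. In rows 7 and 17, $F_0\cong\Z_6$.
\item[$\bullet$] Types $1^4\,2^4$ and $1\,2\,3\,6$. The subloop $F_0$ has order
    $4$, so it lies in no subloop of order $6$, and
    $K_\two=|\mathrm{Hom}_*(F_0,\two)|$. For the second type this is $1$. In rows
    3 and 16, $F_0$ is $\Z_4$ or $\Z_2\times\Z_2$ equally often. In row 6,
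    $F_0\cong G$. In rows 12 and 20, $F_0\cong\Z_2\times\Z_2$.
\item[$\bullet$] Type $1^2\,2^5$. Here $K_\two$ is twice the number of invariant
    homomorphisms $F\to\Z_2$ that vanish on $F_0$. In row 4 we have
    $F/F_0\cong G$, and this number has average $3/2$. In rows 8 and 18 the
    homomorphisms factor through a group of order $4$, in which $F_0$ has an
    image of order $2$, and the number is $2$.
\end{enumerate}
For the types $1^{12}$, $1^6\,2^3$, $1^4\,2^4$, $1^2\,2^5$, $1^3\,3^3$,
$1\,2\,3\,6$, the exponent $\sum_\ell e_\ell$ of $E_\two$ is $110$, $65$, $58$,
$55$, $38$, $20$, respectively. Therefore
\begin{align*}
    T_2&=2{,}622{,}044\cdot2^{110}+1{,}310{,}772\cdot2^{65}
    +\tfrac{9208}3\,2^{58}+3{,}124\cdot2^{55}+\tfrac32\,2^{38}+\tfrac16\,2^{20}\\
    &=3{,}403{,}607{,}706{,}035{,}071{,}753{,}554{,}129{,}211{,}597{,}390{,}348{,}288.
\end{align*}
The first summand is the main term of \eqref{Eq:Asymptotic}.

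\emph{The term $T_3$.} Here $K_A=1$, so only the masses of the cycle types of
order $8$ are needed. For $B=\two$ we use \eqref{Eq:Four}. The type $1^4$ of
$\gamma$ gives $128/3$ to $1^8$ (for $\kappa=0$) and $64$ to $1^4\,2^2$ (for
$\kappa\ne0$). The four classes over the type $1^2\,2$ give $8$ to each of
$1^4\,2^2$, $1^2\,2^3$, $1^4\,4$ and $1^2\,2\,4$. The type $1\,3$ gives $4/3$ to
$1^2\,3^2$. Next, $B=\two\oplus\two$ gives $-1/3$ to $1^8$ and $-1$ to
$1^4\,2^2$, while $B=\four$ gives $1/3$ to $1^2\,3^2$. The modules of order $8$
give $1/21$ to $1^8$, $-1/3$ to $1^2\,3^2$, and $2/7$ to $1\,7$. Altogether:
\begin{displaymath}
    \begin{array}{l|ccccccc}
    \alpha&1^8&1^4\,2^2&1^2\,2^3&1^4\,4&1^2\,2\,4&1^2\,3^2&1\,7\\
    \hline
    \text{mass}&890/21&71&8&8&8&4/3&2/7\\
    \log_3E_{\three^+}&42&24&21&15&12&14&6\\
    \log_3E_{\three^-}&0&18&21&9&12&0&0
    \end{array}
\end{displaymath}
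Summing the mass times $(E_{\three^+}+E_{\three^-})/2$, we get
\begin{displaymath}
    T_3=2{,}318{,}640{,}494{,}101{,}035{,}419{,}767.
\end{displaymath}

\emph{The remaining terms.} The function $h_A$ is multiplicative in $A$ under
direct sums. For $|F|=6$ we have $h_\four=1$. For $\alpha=1$, $h_\two$ is
$2^{21}$ on $\Z_6$ and $2^{20}$ on the other loops, which have mass $3/2$. For
$\alpha\ne1$, $h_\two=2^{11}$. Hence
\begin{displaymath}
    T_4=\tfrac13(3-7\cdot2^{39}-2^{22})=-1{,}282{,}764{,}963{,}839.
\end{displaymath}
From \eqref{Eq:Four}, and from $F=\Z_3$ and $F=\Z_2$, we find
\begin{align*}
    T_6&=-\tfrac12\bigl(\tfrac53\cdot64\cdot730+32\cdot54+\tfrac13\cdot4\cdot10\bigr)
    =-39{,}804,\\
    T_8&=\tfrac1{21}\cdot\tfrac{64+8}2-\tfrac13\cdot\tfrac{4+2}2+\tfrac27=1,\qquad
    T_{12}=2\bigl(\tfrac46-\tfrac16\bigr)=1.
\end{align*}
Finally, $T_{24}=0$. The sum of the seven terms is the value in Table
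\ref{Tb:Values}.

\subsection{n=27}

We have $c(\three^\pm\oplus\three^\pm)=-1/16$ for equal signs, and
$c(\three^+\oplus\three^-)=-1/4$. There are three simple modules of order $9$,
each with $c=1/8$, on which $\beta$ has order $4$, $8$ and $8$. The rows for
$m=9$ are in Table \ref{Tb:9}, where the subscripts $\pm$ stand for $\three^\pm$.

\begin{table}[ht]
\caption{The rows for pairs of order $9$.}\label{Tb:9}
\begin{displaymath}
    \begin{array}{c|c|c|c|c|cc|cc}
    B&\gamma&\kappa&\text{weight}&\alpha&\overline K_+&\overline K_-&\log_3E_+&\log_3E_-\\
    \hline
    \three^+&1^3&0&9/4&1^9&29/9&1&56&0\\
    \three^+&1^3&\ne0&9/2&1^3\,3^2&9&1&20&0\\
    \three^-&1^3&0&1/4&1^3\,2^3&3&3&29&27\\
    \three^+&1\,2&0&3/4&1^3\,2^3&5/3&3&29&27\\
    \three^-&1\,2&0&3/4&1\,2^4&1&11/3&28&28\\
    \three^-&1\,2&\ne0&3/2&1\,2\,6&1&9&10&10\\
    \hline
    \three^+\oplus\three^+&1&0&-1/16&1^9&9&1&56&0\\
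    \three^+\oplus\three^-&1&0&-1/4&1^3\,2^3&3&3&29&27\\
    \three^-\oplus\three^-&1&0&-1/16&1\,2^4&1&9&28&28\\
    \text{simple}&1&0&1/8&1\,4^2&1&1&14&14\\
    \text{simple}&1&0&1/4&1\,8&1&1&7&7
    \end{array}
\end{displaymath}
\end{table}

For $\kappa=0$ the order of $\alpha$ is prime to $3$, and $\overline K_\pm$ is
given by Lemma \ref{Lm:Average}. For $\kappa\ne0$ we have $F_0=B$, $F_1=F$, and
$\alpha$ acts with the same sign on $B$ and on $F/B$. So $K_\pm$ is $9$ for that
sign and $1$ for the other. Summing,
\begin{displaymath}
    32\,T_3=107(3^{56}+1)+118\cdot3^{28}+8\cdot3^{24}+4\cdot3^{14}
    +80\cdot3^{11}+8\cdot3^7.
\end{displaymath}
For $F=\Z_3$, the values $(h_+,h_-)$ are $(27,1)$ if $\alpha=1$ and $(3,9)$ if
$\alpha=-1$. Also, $h_A=1$ for the simple modules of order $9$. Thus
\begin{displaymath}
    T_9=\tfrac12\bigl(-\tfrac{730}{16}-\tfrac{27}4+\tfrac38\bigr)
    +\tfrac12\bigl(-\tfrac{90}{16}-\tfrac{27}4+\tfrac38\bigr)=-32.
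\end{displaymath}
As $T_{27}=0$, this finishes the proof of Theorem \ref{Th:Values}.

\section{Related ideas and concluding remarks}\label{Sc:Remarks}

The cohomological setting and the groups $\inv{\alpha,\beta}$ are due to Daly and
Vojt\v{e}chovsk\'y \cite{DV}. The operators $D$ and $N_\ell$ are, up to
normalization, the operators $S$ and $T$ that they use for $F=\Z_q$, and Lemma
\ref{Lm:Norm} is a routine calculation in the cohomology of cyclic groups.
Clavier \cite{Clavier} adapted their method to isotopy classes of order $2q$.

The closest work is that of Iftikhar and Nagy \cite{IN}. They let the group of
all maps $[\alpha,\beta,\tau]$ act on cocycles, identify its orbits with loops
having a marked central subgroup, and count the orbits by Burnside's lemma and
computer linear algebra, one factor loop at a time. Lemma \ref{Lm:Marked} is a
weighted form of their correspondence. They also record that the problem of
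finding $\nilp{24}$ was posed by Vojt\v{e}chovsk\'y in 2009.

M\"obius inversion over subgroups goes back to Weisner and to Hall \cite{Hall}.
Weighting groups by the reciprocal of the number of automorphisms is classical,
see \cite{Mann}. Counting latin squares through the cycle structure of their
symmetries is also well established, see \cite{MMM} and \cite{SVW}. The step that
makes these ideas effective here is to invert over the $g$-invariant central
subgroups for each automorphism $g$ separately, which turns the count into a
recursion. We have not found Theorems \ref{Th:Main}, \ref{Th:Inv}, \ref{Th:All}
and \ref{Th:Asymptotic}, or the formulas of \S\ref{Sc:Closed} beyond the case
$n=2q$, in the literature.

The values of \cite{DV} provide several independent checks. Corollary
\ref{Cr:pq} and Theorem \ref{Th:4q} reproduce them for $n=9$, $12$, $15$, $20$
and $21$. The masses for order $8$ and the weights in Table \ref{Tb:12} add up to
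$\nilp{8}=139$ and $\nilp{12}=2{,}623{,}755$. The procedure of
\S\ref{Sc:Enumeration} also returns the published values
$\nilp{16}=466{,}409{,}543{,}467{,}341$ and
$\nilp{18}=157{,}625{,}998{,}010{,}363{,}396$.

Two limitations remain. Our formulas count all nilpotent loops of a given order;
they do not count the isomorphism types of extensions of one fixed $A$ by one
fixed $F$ when inseparable cocycles are present. Moreover, the formula of Theorem
\ref{Th:Squarefree} has polynomially many terms, but \eqref{Eq:All} can have
exponentially many. We do not know whether $\nilp{n}$ can be computed in time
polynomial in $n$ for all $n$. The difficulty lies in the homomorphisms
\eqref{Eq:K}, which are defined on subloops that need not be normal.

\end{document}
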